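\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title[The inverse sieve conjecture for polynomials]{The inverse sieve conjecture for polynomials over large prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the inverse sieve conjecture in $\F_p[t]$ when the prime $p$ is large in terms of the degree. If a set of polynomials of degree at most $n$ misses a positive proportion of the residue classes modulo the linear primes, then all but $O(p)$ of its elements lie in the value sets of $O(1)$ polynomials of degree at least two. The bound $O(p)$ is optimal. As a consequence we determine when Gallagher's larger sieve is sharp in this setting. For subsets of $\Z[t]$, we also obtain unconditionally the improved larger sieve exponent that Shao derived for subsets of $\Z$ from the conjecture.
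\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime, and $\cP_n(k)$ is the space of polynomials in $k[t]$ of degree at most $n$. We are concerned with the structure and the size of sets that miss a positive proportion of the residue classes modulo many primes. Suppose that $X\subset\{1,\dots,N\}$ occupies at most $(\alpha+o(1))p$ classes modulo every $p$, where $\alpha<1$. The large sieve gives $|X|\leq N^{1/2+o(1)}$, and Gallagher's larger sieve \cite{Gal71} gives $|X|\leq N^{\alpha+o(1)}$. All known examples whose size is a power of $N$ come from value sets of polynomials. Helfgott and Venkatesh \cite{HV09} predicted that there are no others; see also \cite[Problem 7.4]{CL07}. Here is one formulation.

\begin{conjecture}[Inverse sieve conjecture]\label{conj}
Let $\epsilon>0$, and let $X\subset\{1,\dots,N\}$ occupy at most $(1-\epsilon)p$ residue classes modulo every prime $p$. Then all but $O_\epsilon(N^\epsilon)$ elements of $X$ lie in the value sets $F(\Q)$ of $O_\epsilon(1)$ polynomials $F\in\Q[y]$, of degree between $2$ and $O_\epsilon(1)$ and of height $N^{O_\epsilon(1)}$.
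\end{conjecture}

Shao \cite{Sha15} showed that a form of this conjecture would improve the exponent $\alpha$ in the larger sieve to $1/d$, where $d$ is the least integer whose number of divisors $\tau(d)$ is at least $1/\alpha$. As $\alpha\to0$, this is smaller than any fixed power of $\alpha$.

The unconditional results on Conjecture \ref{conj} concern sets of size close to $\sqrt N$, or residue classes of a special shape \cite{GH14,Han20,CMPY26}. For instance, Croot, Mao, Pohoata and Yip \cite{CMPY26} show that a set of size $\gg\sqrt N$ occupying half of the classes has $\exp((\log N)^{1/2-o(1)})$ elements on a single quadratic. Inverse theorems for much smaller sets are known in higher dimensions \cite{HV09,Wal12}, also over function fields \cite{MPS19}. They apply to sets occupying a proportion $O(1/p)$ of the classes.

In this paper we prove the conjecture, for every $\epsilon$, in $\F_p[t]$ with $p$ large. The interval is replaced by $\cP_n(\F_p)$, which has $N=p^{n+1}$ elements. We need information only at the linear primes $t-x$, where the reduction of $X$ is
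\[ X(x)=\{a(x):a\in X\}. \]

\begin{theorem}[Inverse sieve conjecture for polynomials]\label{thm:inverse}
For every $\epsilon>0$ there is $C=C(\epsilon)$ with the following property. Let $n\geq C$, let $p\geq p_0(n,\epsilon)$, and let $X\subset\cP_n(\F_p)$ satisfy
\begin{equation}\label{eq:hyp}
\sum_{x\in\F_p}|X(x)|\leq(1-\epsilon)p^2 .
\end{equation}
Then all but $N^\epsilon$ elements of $X$ lie in the value sets $F(\F_p(t))$ of at most $C$ polynomials $F\in\F_p(t)[y]$. These have degree between $2$ and $C$, and their coefficients are rational functions of degree at most $Cn$.
\end{theorem}

If the constants may depend on $n$, the exceptional set can be made as small as possible. A \emph{family of degree $d\geq1$} in $\cP_n(k)$ is a pair $(F,m)$, where $m\geq1$ is an integer and
\[ F(t,y)=\sum_{j=0}^d f_j(t)y^j\in k[t,y],\qquad f_d\neq0,\qquad \deg f_j+jm\leq n . \]
Its \emph{members} are the polynomials $F(t,b(t))$ with $b\in\cP_m(k)$. Since $dm\leq n$, a family over $\F_p$ has at most $p^{\lfloor n/d\rfloor+1}$ members.

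\begin{theorem}[Inverse theorem, sharp form]\label{thm:sharp}
Let $n\geq1$ and $\epsilon>0$. If $X\subset\cP_n(\F_p)$ satisfies \eqref{eq:hyp}, then all but $O_{n,\epsilon}(p)$ elements of $X$ are members of $O_{n,\epsilon}(1)$ families of degree at least $2$.
\end{theorem}

The bound $O(p)$ cannot be lowered. Every set with at most $(1-\epsilon)p$ elements satisfies \eqref{eq:hyp}, and a random set of that size has $o(p)$ elements in each family of degree at least $2$. For comparison, the large sieve deduces from \eqref{eq:hyp} only that $|X|\ll p^{n/2+1}$.

We turn to the sharpness of the larger sieve. If $X\subset\cP_n(\F_p)$ occupies a proportion $\alpha+o(1)$ of the classes modulo the primes of every degree, Gallagher's argument gives $|X|\ll p^{\alpha n+1}$. Let $d_p(\alpha)$ be the least degree of a nonconstant $f\in\F_p[y]$ with $|f(\F_p)|\leq\alpha p$.

\begin{theorem}[Optimal larger sieve]\label{thm:larger}
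Let $n\geq1$, $\alpha\in(0,1)$, $\eta>0$ and $p\geq1/\alpha$. Let $X\subset\cP_n(\F_p)$ be as large as possible subject to $|X(x)|\leq\alpha p$ for all $x\in\F_p$. Then
\[ p^{\lfloor n/d_p(\alpha)\rfloor+1}\ll_{n,\alpha}|X|\ll_{n,\eta}p^{\lfloor n/d_p(\alpha+\eta)\rfloor+1}. \]
\end{theorem}

By \cite{Coh70}, the densities $|f(\F_p)|/p$ with $\deg f\leq n$ lie within $O_n(p^{-1/2})$ of a finite set. For $\alpha$ outside this set, the two exponents therefore agree when $\eta$ is small and $p$ is large.

\begin{corollary}[Sharpness of the larger sieve]\label{cor:larger}
Let $\alpha\in(0,1)$, and let $X\subset\cP_n(\F_p)$ satisfy $|X(x)|\leq(\alpha+o(1))p$ for all $x\in\F_p$. Unless $1/\alpha$ is an integer dividing $p-1$, we have $|X|\ll_{n,\alpha}p^{n/d+1}$ with $d=\lfloor1/\alpha\rfloor+1$.
\end{corollary}

In the excluded case the $(1/\alpha)$th powers show that Gallagher's exponent is correct. By combining several characteristics, we also recover Shao's exponent in characteristic zero.

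\begin{theorem}[Improved larger sieve for integer polynomials]\label{thm:integer}
Let $\alpha\in(0,1)$, and let $d$ be the least positive integer with $\tau(d)\geq1/\alpha$. Let $X$ be a set of polynomials $a_0+\dots+a_nt^n$ with $a_i\in\{1,\dots,H\}$. Suppose that for every integer $x$, the set $X(x)\subset\Z$ occupies at most $(\alpha+o(1))p$ residue classes modulo every prime $p\in(H,2H]$. Then $|X|\ll_{n,\alpha}H^{n/d+1}$.
\end{theorem}

In terms of the total number $N=H^{n+1}$ of such polynomials, the bound is $O(N^{1/d+1/n})$. In the last two statements, $o(1)$ is a given function of $p$ tending to zero.

Conjecture \ref{conj} itself remains open, and so does its analogue for fixed $p$ and $n\to\infty$. Our proof gives no explicit value for $p_0(n,\epsilon)$.

Section \ref{sec:statements} states the equidistribution theorem behind all of these results and describes its proof, which occupies Section \ref{sec:proof}. Section \ref{sec:sieve} deduces the results over $\F_p$, and Section \ref{sec:integer} proves Theorem \ref{thm:integer}. In Section \ref{sec:remarks} we show that Theorem \ref{thm:sharp} is false over $\F_{p^2}$ and comment on the integer case.

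\section{Statement of results and proof strategy}\label{sec:statements}

Let $S\subset\F_p^2$ be arbitrary. For $a\in\F_p[t]$ and $F\in\F_p[t,y]$ put
\begin{align*}
\rho_S(a)&=p^{-1}\#\{x\in\F_p:(x,a(x))\in S\},\\
\rho_S(F)&=p^{-2}\#\{(x,y)\in\F_p^2:(x,F(x,y))\in S\}.
\end{align*}

\begin{theorem}[Equidistribution of graphs]\label{thm:main}
Let $n\geq1$, $\eta>0$ and $S\subset\F_p^2$. All but $O_{n,\eta}(p)$ of the polynomials $a\in\cP_n(\F_p)$ with
\[ \bigl|\rho_S(a)-|S|/p^2\bigr|\geq\eta \]
are members of $O_{n,\eta}(1)$ families of degree at least $2$.
\end{theorem}

Theorem \ref{thm:sharp} is the case where $S$ is the union of the graphs of the elements of $X$. Iteration gives the following description of $\rho_S$.

\begin{corollary}\label{cor:iterate}
Let $n\geq1$, $\eta>0$ and $S\subset\F_p^2$. There is a collection of $O_{n,\eta}(1)$ families such that every $a\in\cP_n(\F_p)$, with $O_{n,\eta}(p)$ exceptions, is a member of some $(F,m)$ in the collection with $|\rho_S(a)-\rho_S(F)|<\eta$.
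\end{corollary}

\begin{proof}
We use induction on $n$. The family $(y,n)$ accounts for those $a$ with $|\rho_S(a)-|S|/p^2|<\eta$. Each family $(F,m)$ supplied by Theorem \ref{thm:main} has $m<n$; in particular there are none when $n=1$. Apply the inductive hypothesis in $\cP_m(\F_p)$ to $S'=\{(x,y):(x,F(x,y))\in S\}$. Each resulting family $(G,m')$ gives a family $(F(t,G),m')$ in $\cP_n(\F_p)$. These suffice, since $\rho_{S'}(b)=\rho_S(F(t,b))$ and $\rho_{S'}(G)=\rho_S(F(t,G))$.
\end{proof}

We now outline the proof of Theorem \ref{thm:main}. Identify a polynomial $v(t)=\sum v_it^i$ with its coefficient vector $\bv\in\A^{n+1}$. Let $a$ be a generic counterexample, and let $V$ be the smallest variety of bounded degree containing $\ba$.

First we construct a relation $\Phi(t,a(t),\ba)=0$, where $\Phi(t,Y,\bv)$ has degree $O(p)$ in $t$, bounded degree in $\bv$, and degree less than $(1-\eta/4)p$ in $Y$. This is the only step that uses $S$. It is an interpolation with multiplicities, in the manner of Stepanov \cite{Ste69} and Guruswami and Sudan \cite{GS99}. The use of the extra variables $\bv$ adapts the ``hidden derivatives'' with which Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ26} list decode Reed--Solomon codes up to capacity; see also \cite{Jer26}. In those works such a relation serves to count and enumerate its solutions. Here we need their structure.

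Every $a\in\F_p[t]$ satisfies one relation of degree $O(p)$, namely $a(t)^p=a(t^p)$. The second step is a zero estimate which says that there is no second, independent one. Thus $\Phi$ must vanish on a whole component of the hypersurface $v(t)^p=v(t^p)$ in $\A^1\times V$.

Finally, since $a$ lies in no family, this component turns out to contain almost all of the $p^2$ slices $\{t=x,\ v(x)=y\}$ with $x,y\in\F_p$. The degree of $\Phi$ in $Y$ is too small for that.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Covers of the line}

The first lemma explains why only polynomial maps appear in our theorems.

\begin{lemma}\label{lem:cover}
Let $k$ be a field of characteristic zero which is algebraically closed in an extension $L$. Let $a(t)\in L[t]$, and suppose that its coefficients generate a field of transcendence degree at least $2$ over $k$. Let $E\subset L(t)$ be a finite extension of $k(t,a(t))$. Then $E=k(t,b)$ and $a(t)=F(b)$ for some $b\in E$ and $F\in k(t)[y]$.
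\end{lemma}

\begin{proof}
Let $t_0$ be a new indeterminate, and let $L'$ be an algebraic closure of $L(t_0)$. The field generated over $k$ by $t_0$ and the coefficients of $a$ has transcendence degree at least $3$, so some coefficient $a_i$ is transcendental over $k(t_0,a(t_0))$. Choose a valuation $\nu$ of $L'$ which is trivial on $k(t_0,a(t_0))$ and has $\nu(a_i)<0$. Let $\kappa$ be its residue field.

Write $a(t_0+T)=a(t_0)+\sum_{j\geq1}c_jT^j$. Some $c_j$ has negative valuation, so there is $\lambda\in L'$ with $\nu(\lambda)>0$ and $\min_{j\geq1}\nu(c_j\lambda^j)=0$. Put $t=t_0+\lambda z$, and extend $\nu$ to $L'(t)=L'(z)$ by the Gauss valuation in $z$, which has residue field $\kappa(z)$. The residue of $t$ lies in $\kappa$ and is transcendental over $k$. The residue of $a(t)$ is a nonconstant polynomial $g\in\kappa[z]$. These two residues are algebraically independent over $k$. Hence $t$ and $a(t)$ are algebraically independent, and $\nu$ is trivial on $k(t,a(t))$ and on its finite extension $E$. Reduction therefore embeds $E$ in $\kappa(z)$, sending $k(t)$ into $\kappa$.

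Since $k(t)$ is algebraically closed in $L(t)$, the field $E$ is the function field of a smooth, projective, geometrically irreducible curve $\mathcal C$ over $k(t)$. We have produced a morphism $\mathbb P^1_\kappa\to\mathcal C_\kappa$ under which the function $a(t)$ pulls back to $g$. It is nonconstant, hence surjective. So $\mathcal C$ has genus zero and $a(t)$ has exactly one geometric pole, which is then rational over $k(t)$. Take for $b$ a coordinate on $\mathcal C\cong\mathbb P^1$ with its pole at this point.
\end{proof}

\begin{lemma}\label{lem:families}
Let $k$ be a field with more than $D$ elements. Let $F=F^*/g$, where $F^*\in k[t,y]$ and $g\in k[t]$ have total degree at most $D$, and let $d=\deg_yF\geq1$. Then $F(k(t))\cap\cP_n(k)$ is a union of $O_D(1)$ sets, each of which is either the set of members of a family of degree $d$, or of the form $\{F(b_0+\lambda h):\lambda\in k\}$ with $b_0,h\in k(t)$.
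\end{lemma}

\begin{proof}
We have $F(b)\in\cP_n(k)$ if and only if $\nu(F(b))\geq n_\nu$ for all places $\nu$ of $k(t)/k$, where $n_\infty=-n$ and $n_\nu=0$ otherwise. Factor $F=f_d\prod_j(y-\theta_j)$, and extend $\nu$ to the splitting field. For each $i$,
\[ \nu(F(b))\geq\nu(f_d)+\sum_j\min\{\nu(b-\theta_i),\nu(\theta_i-\theta_j)\}, \]
with equality if $\theta_i$ is a root nearest to $b$. The right side is an increasing function of $\nu(b-\theta_i)$. So the condition at $\nu$ defines a union of at most $d$ discs $\{b\in k(t):\nu(b-b_0)\geq r\}$. For all but $O(D)$ places it is simply $\nu(b)\geq0$.

Thus the admissible $b$ form a union of $O_D(1)$ cosets of Riemann--Roch spaces on $\mathbb P^1$. Each coset is a point or has the form $b_0+h\cP_m(k)$ with $h\neq0$ and $m\geq0$. If $m\geq1$, write $F(b_0+hy)=\sum_jg_jy^j$. Substituting $y=\lambda$ and $y=\lambda t^m$ for $d+1$ values $\lambda\in k$ shows that $g_j$ and $g_jt^{jm}$ lie in $\cP_n(k)$. So $(F(b_0+hy),m)$ is a family.
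\end{proof}

\subsection{A generic counterexample}

Fix $n$ and $\eta$. Let $\mathcal A$ be the set of all triples $(p,S,a)$ with $S\subset\F_p^2$, $a\in\cP_n(\F_p)$ and
\begin{equation}\label{eq:bias}
\rho_S(a)\geq|S|/p^2+\eta .
\end{equation}
Call a subset of $\mathcal A$ \emph{negligible} if there is a constant $C$ such that, for each pair $(p,S)$, the polynomials $a$ occurring in it are covered by $C$ families of degree at least $2$ and $Cp$ further elements. Since $S$ may be replaced by its complement, it suffices to prove that $\mathcal A$ is negligible.

Suppose it is not. Finite unions of negligible sets are negligible, so there is an ultrafilter on $\mathcal A$ containing no negligible set. The words ``almost all'' refer to this ultrafilter. For each $C$, almost all triples have $p>C$. We consider objects attached to the triples, and identify two objects that agree on almost all triples. Implied constants are independent of the triple. An object is \emph{fixed} if it can be chosen to depend only on $(p,S)$.

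Let $L$ be the ultraproduct of the fields $\F_p$ over $\mathcal A$, and let $k\subset L$ be the subfield of fixed elements. These fields have characteristic zero. The field $k$ is algebraically closed in $L$: if we order the roots in $\F_p$ of a fixed polynomial of bounded degree, then a root in $L$ is almost always the $i$th one, for some $i$. Moreover $\bar L=L\bar k$, because the only extension of $L$ of degree $r$ is the ultraproduct of the fields $\F_{p^r}$, which has a fixed generator.

The third entries of the triples define a polynomial $a(t)\in\cP_n(L)$, with coefficient vector $\ba$. Let $V\subset\A^{n+1}$ be the $k$-variety with generic point $\ba$, and let $e=\dim V$. Since $k$ is algebraically closed in $L$, the variety $V$ is geometrically irreducible. Write
\[ V_{x,y}=\{\bv\in V:v(x)=y\}. \]
A variety over $k$ is defined by equations with fixed coefficients, so it gives a fixed variety over $\F_p$, which we denote by the same letter. Assertions about dimension, smoothness and geometric irreducibility, for varieties and for the fibres of morphisms, pass from $k$ to almost all triples by spreading out over a finitely generated subring of $k$. The constants in the Lang--Weil estimate \cite{LW54} for these varieties and fibres are uniform.

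We also need objects of unbounded degree. Let $R$ be the ring of fixed polynomials in $\F_p[t,Y]$ of degree $O(p)$, and let $K$ be its field of fractions. Let $\Omega$ be the field of rational functions in $\F_p(t)$ of degree $O(p)$, not necessarily fixed. Thus $k[t,Y]\subset R$ and $L(t)\subset\Omega$.

\begin{lemma}\label{lem:generic}
The following statements hold.
\begin{enumerate}
\item The map $R\to\Omega$, $g\mapsto g(t,a(t))$, is injective.
\item We have $e\geq2$.
\item Let $U\to V$ be a dominant, generically finite morphism from a geometrically irreducible $k$-variety. Then the map $\A^1\times U\to\A^2$ induced by $(x,\bv)\mapsto(x,v(x))$ is dominant, and its generic fibre is geometrically irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero $g\in R$ has $O(p)$ roots $Y\in\F_p[t]$, so the triples with $g(t,a(t))=0$ form a negligible set. This proves (1). Similarly, if $e\leq1$ then $|V(\F_p)|=O(p)$, which is impossible since $\ba\in V(\F_p)$ for almost all triples.

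For (3), suppose that $k(t,a(t))$ has a proper finite extension inside $L(t)$. Lemma \ref{lem:cover} gives $a(t)=F(b)$, with $b\in L(t)$ and with $F\in k(t)[y]$ of degree at least $2$. Then $a\in F(\F_p(t))$ for almost all triples, where $F$ is fixed and has bounded degree in $t$ and $y$. By Lemma \ref{lem:families} these triples form a negligible set, a contradiction.

Thus $L(t)/k(t,a(t))$ is a regular extension. Since $\bar L=L\bar k$, so is $\bar L(t)/\bar k(t,a(t))$. The field $\bar k(U)$ is finite over $\bar k(\ba)$, so it embeds in $\bar L$ over $\bar k(\ba)$. Hence $\bar k(t,a(t))$ is algebraically closed in $\bar k(U)(t)$. Together with (1), this proves (3).
\end{proof}

\subsection{The auxiliary polynomial}

\begin{proposition}[Interpolation]\label{prop:interpolation}
There is $\Phi(t,Y,\bv)\in R[\bv]$ such that, for almost all triples:
\begin{enumerate}
\item $\Phi(t,a(t),\ba)=0$;
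\item there are at least $\eta p^2/4-O(p)$ pairs $(x,y)\in\F_p^2$ for which $\Phi(x,y,\bv)$ does not vanish identically on $V_{x,y}(\bar\F_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mu=\lceil4n/\eta\rceil$. Let $h(j)$ be the dimension over $k(t,a(t))$ of the span of the monomials in $\ba$ of degree at most $j$. It grows at most polynomially, so we can choose $j$ with
\[ h(j+\mu)\leq(1+\eta/8)h(j). \]
Let $r=h(j)$, and let $\omega_1,\dots,\omega_r$ be monomials of degree at most $j$ whose values at $\ba$ are linearly independent over $k(t,a(t))$. There is a nonzero $\Delta\in k[t,Y]$ such that, whenever $\Delta(x,y)\neq0$:
\begin{itemize}
\item[(a)] the polynomials of degree at most $j+\mu$ restrict to a space of functions on $V_{x,y}$ of dimension at most $h(j+\mu)$;
\item[(b)] $\omega_1,\dots,\omega_r$ are linearly independent as functions on the geometric points of $V_{x,y}$.
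\end{itemize}
For (a), express each monomial in terms of a basis on the generic fibre and clear denominators. For (b), note that the condition is constructible and holds on the generic fibre, which is geometrically reduced. Both statements pass to almost all triples.

Let $\alpha=|S|/p^2$, so that $\alpha+\eta\leq1$. We seek
\[ \Phi=\sum_{i=1}^rg_i(t,Y)\omega_i(\bv), \]
where the $g_i\in\F_p[t,Y]$ satisfy
\[ \deg_tg_i<(\alpha+\eta/2)\mu p,\qquad\deg_Yg_i<(1-\eta/4)p. \]
The number of unknown coefficients is at least
\[ (\alpha+\eta/2)(1-\eta/4)r\mu p^2\geq(\alpha+\eta/4)r\mu p^2. \]
For $(x,y)\in S$ with $\Delta(x,y)\neq0$, and for $0\leq\ell<\mu$, consider the coefficient of $T^\ell$ in
\[ \Phi\bigl(x+T,\;y+v(x+T)-v(x),\;\bv\bigr). \]
It is a polynomial in $\bv$ of degree at most $j+\ell$, because $v(x+T)-v(x)$ is linear in $\bv$ and divisible by $T$. We require it to vanish on $V_{x,y}(\F_p)$. By (a), the total number of linear conditions is at most
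\[ |S|\,\mu\,h(j+\mu)\leq(\alpha+\eta/8)r\mu p^2 . \]
So there is a nonzero solution. The linear system depends only on $(p,S)$, so the solution may be taken to be fixed.

The polynomial $\Delta(t,a(t))$ is nonzero and has bounded degree. Hence, by \eqref{eq:bias}, the polynomial $\Phi(t,a(t),\ba)$ vanishes to order $\mu$ at $(\alpha+\eta)p-O(1)$ or more points. Its degree is less than
\[ (\alpha+\eta/2)\mu p+np\leq(\alpha+3\eta/4)\mu p. \]
This proves (1).

Now divide the $g_i$ by their greatest common factor in $\F_p[t]$, which preserves (1). For every $x\in\F_p$, some $g_i(x,Y)$ is then a nonzero polynomial, so it is nonzero at $\eta p/4$ or more values $y\in\F_p$. With (b), this proves (2).
\end{proof}

\subsection{A zero estimate}

By Lemma \ref{lem:generic}(1) we may regard $K$ as a subfield of $\Omega$, with $Y=a(t)$. Put $s=t^p$ and $Z=Y^p$. The elements $t,s,Y,Z$ of $R$ are algebraically independent over $k$, and $s$ is transcendental over $L$. In $\Omega$ we have
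\begin{equation}\label{eq:frobenius}
Z=a(s).
\end{equation}
The field $K$ carries the commuting derivations $\partial_t$ and $\partial_Y$, and $\Omega$ carries $\partial=d/dt$. A rational function over $\F_p$ of degree $O(p)$ whose partial derivatives vanish is a rational function of bounded degree in the $p$th powers of the variables. Therefore
\begin{equation}\label{eq:constants}
\ker\partial_t\cap\ker\partial_Y=k(s,Z),\qquad\ker\partial=L(s).
\end{equation}
This is where we use that $\F_p$ is a prime field.

\begin{proposition}[Zero estimate]\label{prop:zero}
The field $M=K(\ba)$ has transcendence degree at least $e-2$ over $K$.
\end{proposition}

\begin{proof}
Write this transcendence degree as $w-1$, and suppose that $w\leq e-2$. We shall deform $a$ formally, keeping $a(s)$ constant and preserving all relations over $K$. The deformation has $e-1$ algebraically independent coefficients, but expanding the relations at a point of $\F_p$ will show that it has at most $w$.

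\emph{Step 1: derivations.}
Let $\mathcal D$ be the $M$-vector space of derivations $\delta$ of $M$ such that
\begin{equation}\label{eq:chain}
\delta g=(\partial_tg)\,\delta t+(\partial_Yg)\,\delta Y\qquad(g\in K).
\end{equation}
A transcendence basis of $M/K$ gives a basis of $\mathcal D$ consisting of $w+1$ commuting derivations: the extensions of $\partial_t$ and $\partial_Y$ that kill the transcendence basis, and the $w-1$ partial derivatives with respect to it. In particular $\mathcal D$ is closed under commutators. The derivation $\partial$ preserves $M$ and belongs to $\mathcal D$, with $\partial t=1$ and $\partial a_i=0$.

If $\delta\in\mathcal D$ kills $t,a_0,\dots,a_n$, then it kills $Y=a(t)$, and so $\delta=0$ by \eqref{eq:chain}. Hence evaluation at $t$ and at $w$ suitable coefficients $a_i$ gives a basis of the dual space of $\mathcal D$. The dual basis of $\mathcal D$ has the form $\partial,\delta_1,\dots,\delta_w$, with $\delta_it=0$. These derivations commute, since their commutators lie in $\mathcal D$ and kill $t$ and the chosen coefficients.

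Let $M_0$ be their common kernel. An element of $M_0$ is killed by all $K$-derivations of $M$, so it is algebraic over $K$. Differentiating its monic minimal polynomial and using \eqref{eq:constants}, we see that it is algebraic over $k(s,Z)$. Since $k(s,\ba)$ has transcendence degree $e+1$ over $k$, there is a set $J$ of $e-1$ indices such that $\ba_J=(a_i)_{i\in J}$ is algebraically independent over $M_0$.

\emph{Step 2: the deformation.}
With $u=(u_1,\dots,u_w)$, consider the ring homomorphism
\[ \Theta:M\to M[[u]],\qquad\Theta(f)=\sum_{\gamma\in\Z_{\geq0}^w}\delta^\gamma(f)\,\frac{u^\gamma}{\gamma!}. \]
Put $b_i=\Theta(a_i)$ and $b(t)=\sum_ib_it^i$. The coefficients of $b_i$ are killed by $\partial$. So by \eqref{eq:constants} there is a countable subfield $L_0\subset L$ with $b_i\in L_0(s)[[u]]$ for all $i$. Since $\Theta$ fixes $t$, $s$ and $Z$, we have $\Theta(Y)=b(t)$ and, by \eqref{eq:frobenius},
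\begin{equation}\label{eq:slice}
b(s)=a(s).
\end{equation}
For $g\in K$ we have Taylor's formula
\begin{equation}\label{eq:taylor}
\Theta(g)=\sum_{j\geq0}\frac{\partial_Y^jg}{j!}\,\bigl(b(t)-a(t)\bigr)^j .
\end{equation}
Indeed, both sides have constant term $g$, and both satisfy the recursion $\partial_{u_i}\Theta(g)=\Theta(\partial_Yg)\,\partial_{u_i}b(t)$ given by \eqref{eq:chain}. So they agree for all $g$, by induction on the degree in $u$.

Recall the Wronskian criterion \cite[Chapter II, Theorem 1]{Kol73}: in a field with commuting derivations, $f_1,\dots,f_r$ are linearly independent over the constants if and only if the matrix of all their iterated derivatives has rank $r$. Apply it to any $r$ distinct monomials in $\ba_J$. The rows involving $\partial$ vanish. So the matrix of power series coefficients of the corresponding monomials in $\bb_J$ has a nonzero $r\times r$ minor, which lies in $L_0(s)$.

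\emph{Step 3: specialization.}
For each set $I\subset J$ of size $w$, the tuple $\ba_I$ is algebraically dependent over $K$. Choose a nonzero $G_I\in R[\bv_I]$ with $G_I(t,a(t),\ba_I)=0$. Let $g\in R$ be the product of one nonzero coefficient of each $G_I$. The polynomial $g(t,a(t))$ is nonzero and has degree $O(p)$, so its order of vanishing is $O(1)$ at half or more of the points of $\F_p$. The ultraproduct of these sets of points is uncountable, so it contains an element $x\in L$ transcendental over $L_0$.

Substituting $s=x$ in $b_i$ gives a series $\beta_i\in L[[u]]$ with constant term $a_i$. The minors from Step 2 remain nonzero, so $(\beta_i)_{i\in J}$ is algebraically independent over $L$. In particular, $\beta(t)=\sum_i\beta_it^i$ is different from $a(t)$. But $\beta(x)=a(x)$ by \eqref{eq:slice}. Therefore
\begin{equation}\label{eq:leading}
\beta(x+T)-a(x+T)=c\,T^\ell+O(T^{\ell+1})
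\end{equation}
for some $\ell\geq1$ and some nonzero $c\in L[[u]]$ without constant term. Such a series $c$ is transcendental over $L$. Since $|J|\geq w+1$, we can choose $I\subset J$ of size $w$ such that $c$ and $\beta_I=(\beta_i)_{i\in I}$ together are algebraically independent over $L$.

\emph{Step 4: expansion at $x$.}
Let $\mathcal O\subset\Omega$ be the ring of functions with no pole at $x$. It contains $R$ and $L_0(s)$. Taylor expansion at $x$ defines a homomorphism $\mathcal O\to L[[T]]$ with $t\mapsto x+T$. It sends $s$ to the constant $x$, because $(x+T)^p=x+T^p$ and $p$ exceeds any given integer for almost all triples.

Apply $\Theta$ to the relation $G_I(t,a(t),\ba_I)=0$, use \eqref{eq:taylor}, and expand each coefficient at $x$. We obtain the identity
\begin{equation}\label{eq:expanded}
\widehat G\bigl(T,\;\beta(x+T)-a(x+T),\;\beta_I\bigr)=0
\end{equation}
in $L[[T,u]]$, where $\widehat G\in L[[T,\Lambda]][\bv_I]$ is defined by
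\[ \widehat G(T,\Lambda,\bv_I)=\sum_{j\geq0}\frac{\Lambda^j}{j!}\,(\partial_Y^jG_I)\bigl(x+T,a(x+T),\bv_I\bigr). \]
The term with $j=0$ is nonzero, by the choice of $x$.

Give $T$, $\Lambda$ and $\bv_I$ the weights $1$, $\ell$ and $0$. Let $G^0$ be the part of $\widehat G$ of lowest weight, say $i_0$. Since $\ell\geq1$, it is a polynomial, and $G^0(1,\Lambda,\bv_I)\neq0$ by homogeneity. By \eqref{eq:leading}, the coefficient of $T^{i_0}$ in \eqref{eq:expanded} is $G^0(1,c,\beta_I)$. Its vanishing contradicts the choice of $I$.
\end{proof}

For each pair $(p,S)$, define the algebraic set
\[ \mathcal H=\{(t,\bv)\in\A^1\times V:v(t)^p=v(t^p)\} \]
over $\bar\F_p$.

\begin{corollary}\label{cor:zero}
Let $\Phi\in R[\bv]$ satisfy $\Phi(t,a(t),\ba)=0$. There is $\Psi\in R[\bv]$ such that, for almost all triples, $\Psi(t,a(t),\ba)\neq0$ and $(\Psi\Phi)(t,v(t),\bv)$ vanishes on $\mathcal H$.
\end{corollary}

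\begin{proof}
Let $\mathfrak a\subset K[\bv]$ be generated by $v(t)-Y$, $v(s)-Z$ and the ideal of $V$. The map
\[ \A^2\times V\to\A^4,\qquad(x,x',\bv)\mapsto(x,x',v(x),v(x')), \]
sends $(t,s,\ba)$ to the generic point $(t,s,Y,Z)$. So it is dominant, and $\mathfrak a$ defines a base change of its generic fibre, which has dimension $e-2$. By Proposition \ref{prop:zero}, the ideal $\mathfrak p\subset K[\bv]$ of the point $\ba$ is therefore a minimal prime over $\mathfrak a$. Since $\Phi\in\mathfrak p$, there are $\Psi\notin\mathfrak p$ and $i\geq1$ with $\Psi\Phi^i\in\mathfrak a$. After clearing denominators, this is an identity in $R[\bv]$, so it holds for almost all triples. Now substitute $Y=v(t)$.
\end{proof}

\subsection{Completion of the proof}

Take $\Phi$ from Proposition \ref{prop:interpolation} and $\Psi$ from Corollary \ref{cor:zero}. For almost all triples, $\ba$ is a smooth point of $V$ with $\Psi(t,a(t),\ba)\neq0$. Choosing one such point for each pair $(p,S)$ that has one, we obtain a \emph{fixed} smooth point $\ba^0\in V(k)$ with $\Psi(t,a^0(t),\ba^0)\neq0$.

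The set $\mathcal H$ contains the line $\A^1\times\{\bb\}$ for every $\bb\in V(\F_p)$, and the slice $\{x\}\times V_{x,y}$ for every $(x,y)\in\F_p^2$. Let $W$ be an irreducible component of $\mathcal H$ containing $\A^1\times\{\ba^0\}$. Since $\Psi(t,v(t),\bv)$ does not vanish identically on $W$, the polynomial $\Phi(t,v(t),\bv)$ does. The following lemma therefore contradicts Proposition \ref{prop:interpolation}(2), and this completes the proof of Theorem \ref{thm:main}.

\begin{lemma}[Propagation]\label{lem:propagation}
For almost all triples, $W$ contains $\{x\}\times V_{x,y}$ for all but $O(p)$ pairs $(x,y)\in\F_p^2$.
\end{lemma}

\begin{proof}
Call $(x,\bv)\in\A^1\times V$ \emph{regular} if $V$ is smooth at $\bv$ and the form $\sum_ix^i\,dv_i$ is nonzero on the tangent space there. This is a nonempty open condition. When $x\in\F_p$, the differential of $v(t^p)-v(t)^p$ at $(x,\bv)$ is exactly this form. Hence a regular point of $\mathcal H$ with $x\in\F_p$ is a smooth point of $\mathcal H$, and lies on only one component.

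Over $k$, consider the variety of regular points $(z,\bv)$ with $v(z)=a^0(z)$. It is smooth of relative dimension $e-1$ over the $z$-line, and its generic fibre contains the rational point $\ba^0$. The connected component of that fibre through $\ba^0$ is therefore geometrically irreducible. Spread it out over an open subset of the $z$-line. We obtain a geometrically irreducible $k$-variety $U$ of dimension $e$, consisting of regular points, whose nonempty fibres $U_z\subset V_{z,a^0(z)}$ are geometrically irreducible and contain $\ba^0$.

The projection $U\to V$ has at most $n$ points over any $\bv\neq\ba^0$. It is not constant, as $e\geq2$. So it is dominant and generically finite. Let $U'\subset\A^1\times U$ be the dense open set of points $(x,z,\bv)$ for which $(x,\bv)$ is also regular, and map it to $\A^2$ by $(x,z,\bv)\mapsto(x,v(x))$. By Lemma \ref{lem:generic}(3), applied to $U$ and to $V$, there is a plane curve outside which both the fibre of $U'$ over $(x,y)$ and the slice $V_{x,y}$ are nonempty and geometrically irreducible.

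Pass to almost all triples, and let $(x,y)\in\F_p^2$ lie outside this curve. By Lang--Weil, the fibre of $U'$ has an $\F_p$-point $(x,z,\bb)$. The four sets
\[ \A^1\times\{\ba^0\},\qquad\{z\}\times U_z,\qquad\A^1\times\{\bb\},\qquad\{x\}\times V_{x,y} \]
are irreducible and lie in $\mathcal H$. Consecutive ones meet at $(z,\ba^0)$, $(z,\bb)$ and $(x,\bb)$, and each of these points lies on only one component of $\mathcal H$. Since $W$ contains the first set, it contains all four.
\end{proof}

\section{The inverse sieve conjecture and the larger sieve}\label{sec:sieve}

In this section, $S$ is the union of the graphs of the elements of $X$, so that $\rho_S(a)=1$ for $a\in X$. To prove Theorem \ref{thm:inverse}, it remains to make the number of polynomials independent of $n$.

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Put $D=\lceil4/\epsilon\rceil$, let $n\geq D$, and let $p$ be large. By Corollary \ref{cor:iterate}, all but $O_{n,\epsilon}(p)$ elements of $X$ are members of $O_{n,\epsilon}(1)$ families with $\rho_S(F)\geq|S|/p^2+\epsilon/2$. Discard the families of degree greater than $D$. The number of elements lost is $O_{n,\epsilon}(p^{n/D+1})$ in all, which is at most $N^\epsilon$.

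For each remaining $F$, put
\[ \phi_F(x,z)=\#\{y\in\F_p:F(x,y)=z\}-1 \]
if the leading coefficient of $F$ is nonzero at $x$, and $\phi_F(x,z)=0$ otherwise. Then $|\phi_F|\leq D$ and $\E\,1_S\phi_F\geq\epsilon/3$, where $\E$ is the average over $\F_p^2$. In particular $\deg_yF\geq2$. Call $F$ and $F_1$ \emph{independent} if $F(t,y)-F_1(t,y_1)$ is irreducible in $\bar\F_p(t)[y,y_1]$. In that case Lang--Weil gives $\E\,\phi_F\phi_{F_1}=O_n(p^{-1/2})$. For any $r$ pairwise independent polynomials, Cauchy--Schwarz gives
\[ (r\epsilon/3)^2\leq\E\Bigl(\sum\phi_F\Bigr)^2\leq rD^2+O_n(r^2p^{-1/2}). \]
So a maximal pairwise independent collection has $O_\epsilon(1)$ elements.

Every remaining $F_1$ fails to be independent of some $F$ in this collection. Let $B=\F_p(t,z)$, and let $E_F$ be the splitting field of $F-z$ over $\bar\F_p(t,z)$; it is Galois over $B$. Let $y_1$ be a root of $F_1-z$. Since $F_1-z$ is reducible over $E_F$, the field $B(y_1)\cap E_F$ is larger than $B$. By the polynomial form of L\"uroth's theorem, it equals $\F_p(t,P(y_1))$ for a monic $P\in\F_p(t)[y]$ with $P(0)=0$, and $F_1=G\circ P$ for a polynomial $G$ with $2\leq\deg G\leq D$.

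The value set $G(\F_p(t))$ contains that of $F_1$. It depends only on the field $B(y_1)\cap E_F$, which determines $G$ up to an affine substitution. The group $\mathrm{Gal}(E_F/B)$ has $O_D(1)$ topological generators, and hence $O_D(1)$ open subgroups of index at most $D$. So only $O_\epsilon(1)$ value sets arise. Finally, since $p>D$, comparing coefficients in $F_1=G\circ P$ expresses the coefficients of $P$ and $G$ as rational functions of degree $O_D(1)$ in those of $F_1$. So they have degree $O_D(n)$ in $t$.
\end{proof}

\begin{proposition}[Inverse theorem for small residue sets]\label{prop:small}
Let $\eta>0$, and let $X\subset\cP_n(\F_p)$ satisfy $|X(x)|\leq\alpha p$ for all $x\in\F_p$. Then all but $O_{n,\eta}(p)$ elements of $X$ are members of $O_{n,\eta}(1)$ families $(F,m)$ with the following property. For at least $p/2-n$ values $x\in\F_p$, the polynomial $F(x,y)$ has degree $\deg_yF$ and takes at most $(\alpha+\eta)p$ values on $\F_p$.
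\end{proposition}

\begin{proof}
Corollary \ref{cor:iterate} provides families with $\rho_S(F)>1-\eta/2$. For each of them, and for at least half of all $x$, there are at most $\eta p$ elements $y$ with $F(x,y)\notin X(x)$. The leading coefficient of $F$ has at most $n$ zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:larger}]
For the upper bound we may assume that $p>2n$. The families in Proposition \ref{prop:small} then have degree at least $d_p(\alpha+\eta)$, and the bound follows. For the lower bound, let $f$ have degree $d=d_p(\alpha)$ and take at most $\alpha p$ values. If $d\leq n$, use the set $f(\cP_{\lfloor n/d\rfloor}(\F_p))$. If $d>n$, use any $\lfloor\alpha p\rfloor$ constants.
\end{proof}

Following \cite{Sha15}, we control value sets through the factorization of $f(y')-f(y)$. Let $f$ have degree $d$ with $1\leq d\leq n$, over a field of characteristic zero or greater than $n$. The top degree part of each absolutely irreducible factor of $f(y')-f(y)$ is a multiple of $\prod_{\zeta\in\Gamma}(y'-\zeta y)$ for some set $\Gamma$. These sets partition the group $\mu_d$ of $d$th roots of unity. For $u$ coprime to $n!$, let $\sigma_u(f)$ be the number of sets $\Gamma$ that are stable under $\zeta\mapsto\zeta^u$.

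If $f\in\F_p[y]$, then $\sigma_p(f)$ is the number of absolutely irreducible factors defined over $\F_p$. By Lang--Weil, $f(y)=f(y')$ has $\sigma_p(f)p+O_n(\sqrt p)$ solutions. Cauchy--Schwarz then gives
\begin{equation}\label{eq:values}
|f(\F_p)|\geq p/\sigma_p(f)-O_n(\sqrt p).
\end{equation}
Now suppose that $|X(x)|\leq(\alpha+o(1))p$, and apply Proposition \ref{prop:small} with $\eta$ small in terms of $\alpha$. Since $\sigma_p$ is an integer, \eqref{eq:values} shows that for large $p$ each of the resulting families satisfies
\begin{equation}\label{eq:split}
\sigma_p(F(x,\cdot))\geq1/\alpha\quad\text{for at least $p/2-n$ values $x\in\F_p$.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:larger}]
We have $\sigma_p(f)\leq\deg f$. Equality forces every $\Gamma$ to be a single point fixed by $\zeta\mapsto\zeta^p$, so that $\deg f$ divides $p-1$. Hence, outside the excluded case, every family satisfying \eqref{eq:split} has degree greater than $1/\alpha$.
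\end{proof}

\section{Polynomials with integer coefficients}\label{sec:integer}

To prove Theorem \ref{thm:integer}, we lift the families found modulo several primes to characteristic zero. The average bound in the next lemma is the orbit count behind \cite[Theorem 1.4]{Sha15}.

\begin{lemma}\label{lem:schur}
Let $f\in\C[y]$ have degree $d$ with $1\leq d\leq n$. The average of $\sigma_u(f)$ over $u\in(\Z/n!\Z)^\times$ is at most $\tau(d)$. If $f=g\circ h$, then $\sigma_u(g)\leq\sigma_u(f)$ for all $u$.
\end{lemma}

\begin{proof}
Label the roots $y'=\zeta y+\cdots$ of $f(y')=f(y)$ in $\C((1/y))$ by $\zeta\in\mu_d$. The monodromy group of $f$ then acts on $\mu_d$ and contains the translations. The sets $\Gamma$ are the orbits of the stabilizer of $1$. By Schur's theorems \cite[Theorems 24.1 and 23.9]{Wie64}, their indicator functions span a subalgebra $\mathcal S_f$ of the group algebra $\C[\mu_d]$, and $\zeta\mapsto\zeta^u$ permutes the sets $\Gamma$. The group of all $u$ has $\tau(d)$ orbits on $\mu_d$, hence at most $\tau(d)$ orbits on these sets. Burnside's lemma gives the first claim.

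The number $\sigma_u(f)$ is the trace of $u$ on $\mathcal S_f$. This algebra is a product of copies of $\C$, so the trace is also the number of maximal ideals fixed by $u$. Applying $h$ to the roots induces the map $\zeta\mapsto\zeta^{\deg h}$ on labels, whose fibres are blocks for the monodromy group. The stabilizer of the block of $1$ is generated by the stabilizer of $1$ and by translations that fix every block. So this map sends each set $\Gamma$ for $f$ onto one for $g$, with fibres of equal size. It therefore induces a surjective homomorphism $\mathcal S_f\to\mathcal S_g$ commuting with $u$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integer}]
We may assume that $H$ is large. Let $u$ run over representatives of $(\Z/n!\Z)^\times$. Call a family over an algebraically closed field \emph{$u$-split} if $\sigma_u(F(x,\cdot))\geq1/\alpha$ for all but finitely many $x$. By quantifier elimination, the set of $x$ satisfying this inequality is either cofinite or of size $O_n(1)$, uniformly in the field. Hence being $u$-split is a first-order condition, and for large $p$ a family satisfying \eqref{eq:split} is $p$-split over $\bar\F_p$.

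For a family over $\C$, the map $b\mapsto F(t,b)$ is a finite morphism, because $b(x)$ is integral over $\C[F(x,b(x))]$ for all but finitely many $x$. So the members form a closed subvariety of $\cP_n(\C)$, which is defined by equations of degree at most some $D=D(n)$. Put $r=\binom{D+n+1}{n+1}$.

Consider the statement that $r$ given polynomials are members of a common $u$-split family. By quantifier elimination, it is equivalent in all algebraically closed fields of characteristic zero or greater than $n$ to one Boolean combination of polynomial equations over $\Z$. A nonzero integer of size $H^{O(1)}$ has $O(1)$ prime factors exceeding $H$. So, for any $r$ elements of $X$, the statement has the same truth value over $\C$ and over $\bar\F_p$ for all but $C=C(n)$ primes $p>H$.

Choose $C+1$ primes in $(H,2H]$ from each class $u$ modulo $n!$. Reduction modulo any of them is injective on $X$. Apply Proposition \ref{prop:small} and \eqref{eq:split} at each chosen prime. After removing $O(H)$ elements, we can partition $X$ into $O(1)$ parts, each of which reduces into a single $p$-split family modulo every chosen $p$.

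Let $X'$ be a part. Choose $r$ of its elements, with repetition if necessary, such that every equation of degree at most $D$ satisfied by them holds on all of $X'$. For each $u$, these elements are members of a $u$-split family $(F_u,m_u)$ over $\C$, and hence so are all elements of $X'$. Thus $X'$ lies in the intersection of these families, an algebraic set of bounded degree. A component $V$ of dimension $e$ contains $O(H^e)$ elements of $X$. It remains to prove that $e\leq n/d+1$, and for this we may assume that $e\geq2$.

Let $L$ be an algebraic closure of $\C(V)$, and let $a\in\cP_n(L)$ be the generic point of $V$. Write $a=F_u(t,b_u)$ with $b_u\in L[t]$. Apply Lemma \ref{lem:cover} to the field generated over $\C(t)$ by all the $b_u$. We obtain $a=F(b)$ with $F\in\C(t)[y]$, and $b_u=G_u(b)$ for rational functions $G_u$. Since $F=F_u\circ G_u$ is a polynomial, so is each $G_u$.

Let $d'=\deg F$. By specialization, a dense subset of $V(\C)$ lies in $F(\C(t))$. Lemma \ref{lem:families} then gives $e\leq n/d'+1$, and in particular $d'\leq n$. For general $x\in\C$, Lemma \ref{lem:schur} gives
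\[ \sigma_u(F(x,\cdot))\geq\sigma_u(F_u(x,\cdot))\geq1/\alpha \]
for every $u$. Averaging over $u$, we get $\tau(d')\geq1/\alpha$. Hence $d'\geq d$, and $e\leq n/d+1$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Fields that are not prime}

Theorem \ref{thm:sharp} fails over $\F_q$ when $q=p^2$, even for large $p$. Let $X\subset\cP_2(\F_q)$ consist of the polynomials $\lambda b$, where $\lambda^{p+1}=1$ and
\[ b=b_2t^2+b_1t+b_0\in\F_p[t],\qquad\operatorname{disc}b=b_1^2-4b_0b_2=1. \]
Then $|X|\asymp q^{3/2}$. For $x\in\F_q$ and $y=\lambda b(x)$ we have
\[ y^{p+1}=b(x)b(x^p)=\Bigl(b_2x^{p+1}+b_1\frac{x+x^p}{2}+b_0\Bigr)^2-\frac{(x-x^p)^2}{4}. \]
The expression in the large brackets lies in $\F_p$. So $y^{p+1}$ takes at most $(p+1)/2$ values, and $|X(x)|\leq(1/2+o(1))q$.

On the other hand, completing the square shows that a family of degree $2$ in $\cP_2(\F_q)$ lies on a cone $\operatorname{disc}(v-f)=0$. For each $\lambda$, the condition $\operatorname{disc}(\lambda b-f)=0$ cuts out at most a curve on the smooth quadric $\operatorname{disc}b=1$. So each family contains only $O(q)$ elements of $X$. This example does not contradict the weaker conclusion of Theorem \ref{thm:inverse}, which may well hold over all finite fields.

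\subsection{The integer case}

Our argument relies on two features of $\F_p[t]$ that $\Z$ lacks. One is the derivation $d/dt$, together with the description \eqref{eq:constants} of its constants. The other is that there are $p$ primes of the same norm $p$. The second is also the reason why our hypothesis concerns the linear primes, whereas the version of the conjecture in \cite[Conjecture 4.1]{Sha15} averages over primes up to $Q$ for each $Q\geq N^\epsilon$. We do not know a substitute for either feature. A natural next step would be to prove Theorem \ref{thm:inverse} with $p_0$ depending only on $\epsilon$.

\end{document}
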